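\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\et}{\text{\rm \'et}}

\title{Polylogarithmic complexes in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a separably closed field, or a strictly henselian regular local ring, of characteristic $p$. We prove that Goncharov's complex of classical polylogarithms, formed with $\Z/p^r$-coefficients, computes the motivic cohomology of $R$ in every weight and every degree, up to torsion which is bounded independently of $r$ and $R$. There is no error term in weights at most $p$, and this range is optimal to within one. As applications we obtain, for $n\le p$, the analog in characteristic $p$ of Cathelineau's conjecture on the infinitesimal $n$-logarithm, a polylogarithmic description of the weight $n$ syntomic cohomology of truncated polynomial rings, and a strong reciprocity law with values in weight $n$.
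\end{abstract}

\maketitle

\section{Introduction}

For a field $K$, Goncharov \cite{gon} constructed complexes
\[
\Gamma(K,n):\quad B_n(K)\to B_{n-1}(K)\otimes K^\times\to\cdots\to B_2(K)\otimes\Lambda^{n-2}K^\times\to\Lambda^nK^\times ,
\]
placed in degrees $[1,n]$, and conjectured that they compute rational motivic cohomology. The group $B_n(K)$ is generated by symbols $\{x\}_n$ which stand for values of the $n$-logarithm. The conjecture therefore says that these functions of a single variable account for all of motivic cohomology. It holds in weight two by the work of Bloch and Suslin \cite{sus2}. For results in weights three and four see \cite{gon}, \cite{krs} and \cite{gr}, and for degree $n-1$ see \cite{bol}. In general it is open, and so is its infinitesimal version, which is due to Cathelineau \cite{cat}.

In \cite{unv}, \"Unver constructed an infinitesimal Chow dilogarithm over the dual numbers in characteristic $0$, and used it to prove a strong reciprocity law for these complexes in weight three. He singled out the extension to higher weights, higher moduli and characteristic $p$ as the main problem. Higher moduli and characteristic $p$ are treated, for the dilogarithm, in \cite{unv2} and \cite{unv3}. In higher weights one faces a prior question: do the polylogarithmic complexes have the right cohomology? We answer this question in characteristic $p$, for $p$-adic coefficients and locally in the \'etale topology.

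Let $\mathcal C$ be the category of strictly henselian local rings which are filtered colimits of smooth $\Fp$-algebras, with local homomorphisms. It contains all separably closed fields of characteristic $p$ and, by Popescu's theorem, all strictly henselian regular local $\Fp$-algebras. Fix $r\ge1$. For $R\in\mathcal C$, put
\[
U=U_r:=R^\times/p^r,\qquad R^\flat:=\{x\in R\mid x(1-x)\in R^\times\}.
\]
We define $B_n=B_n(R)_r$ inductively, as the quotient of $(\Z/p^r)[R^\flat]$ by the kernel of the map
\[
[x]\mapsto(1-x)\wedge x\in\Lambda^2U\quad(n=2),\qquad [x]\mapsto\{x\}_{n-1}\otimes x\in B_{n-1}\otimes U\quad(n>2).
\]
Here $\{x\}_n$ denotes the class of $[x]$. These maps give the complex
\[
\Gamma(R,n)_r:\quad B_n\to B_{n-1}\otimes U\to\cdots\to B_2\otimes\Lambda^{n-2}U\to\Lambda^nU .
\]
By the theorems of Bloch--Kato--Gabber \cite{bk} and Geisser--Levine \cite{gl}, the group $H^i_{\mathcal M}(R,\Z/p^r(n))$ is $K^M_n(R)/p^r$ for $i=n$ and vanishes otherwise (for local rings see also \cite[Theorem 5.2]{lm}). In particular it vanishes in degree one for $n\geq 2$. This is why we divide by the whole kernel above, and not only by specializations of relations over $K(t)$ as in \cite{gon}. The $p$-adic form of Goncharov's conjecture is then the exactness of $\Gamma(R,n)_r$ in degrees $2,\dots,n-1$, up to bounded torsion.

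\begin{maintheorem}
Let $R\in\mathcal C$ and $n\ge2$. Then $H^n(\Gamma(R,n)_r)=H^n_{\mathcal M}(R,\Z/p^r(n))$, and the following hold.

(i) There is an integer $N$, depending only on $n$ and $p$, such that $p^N$ kills $H^i(\Gamma(R,n)_r)$ for all $i<n$ and all $r$. Consequently, for all $i$,
\[
H^i\big(\varprojlim_r\Gamma(R,n)_r\big)\otimes\Q\;\simeq\;\big(\varprojlim_r H^i_{\mathcal M}(R,\Z/p^r(n))\big)\otimes\Q .
\]

(ii) If $n\le p$, then $H^i(\Gamma(R,n)_r)\simeq H^i_{\mathcal M}(R,\Z/p^r(n))$ for all $i$ and $r$.

(iii) If $R$ is an imperfect separably closed field, then the conclusion of (ii) fails for $n=p+1$ or for $n=p+2$.
\end{maintheorem}

There is no restriction on the dimension or the transcendence degree. The groups involved are large: if $k$ is separably closed and $[k:k^p]\ge p^n$, then $K_n^M(k)/p$ is infinite. We stress that the theorem concerns $p$-adic coefficients and strictly henselian rings. It does not imply the original conjecture with rational coefficients.

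Let us explain the idea of the proof. The group $B_n$ lies in a group $P_n$, consisting of all tensors which satisfy the integrability condition obeyed by the symbol of the $n$-logarithm. A short computation with the Cartier operator shows that the complex built from the groups $P_n$ has the right cohomology. This is a module Koszulity property of the kind introduced by Positselski \cite{pos1}, and the computation is in the spirit of his work on closed forms \cite{pos2}. The main point is then to show that the elements of $P_n$, which may involve many independent variables, are sums of classical polylogarithms.

For this we lift to a thickening, as is done for the dilogarithm in \cite{unv}. Embed a smooth affine scheme in a torus, and let $D$ be its divided power envelope, with Frobenius $\varphi$. We show that, up to bounded torsion, elements of $P_n$ are represented by classes in $D/(p^n-\varphi)D$. Up to bounded torsion and modulo $p^r$, each such class is represented by a Laurent polynomial. Now a Laurent polynomial is a sum of monomials, and each monomial comes from a one-dimensional torus. This reduces the problem to one variable, where it is solved by factoring polynomials. The description of syntomic cohomology by divided power envelopes is due to Fontaine--Messing and Kato \cite{kato}, and the coefficients we use in \textsection\ref{crys} are those of the logarithm sheaf of Beilinson and Deligne \cite{bd}.

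Two questions remain. One is whether (i) holds for fields which are not separably closed. The other is to find its analog in mixed characteristic, where the cohomology in degree one no longer vanishes.

{\bf Outline.} In \textsection2 we introduce the groups $P_n$ and treat the case of one variable. Part (i) of the theorem is proved in \textsection3, and parts (ii) and (iii) in \textsection4. In \textsection5 we give the applications to Cathelineau's complex, to truncated polynomial rings and to strong reciprocity.

{\bf Notation.} For a free module $L$, we write $L^{[m]}$ for its $m$-th divided power, and $u^{[m]}\in L^{[m]}$ for the divided power of $u\in L$. A unit and its class in $U$ are denoted by the same letter. The graded groups of all, of closed and of exact absolute differential forms are $\Omega$, $Z$ and $d\Omega$. The Cartier operator is $C$, and $F$, $V$ are the operators on the de Rham--Witt complex $W\Omega$.

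\section{Koszul complexes and polylogarithmic symbols}

\subsection{Logarithmic forms}\label{facts}
We call $R\in\mathcal C$ \emph{geometric} if it is a strict henselization of a smooth $\Fp$-algebra at a prime ideal. Every object of $\mathcal C$ is a filtered colimit of geometric ones. Our constructions at a fixed level $r$ commute with these colimits.

For a smooth $\Fp$-scheme, let $\nu_r^j\subseteq W_r\Omega^j$ be the \'etale sheaf generated by the forms $\dlog[a_1]\cdots\dlog[a_j]$. We use the following facts from \cite[0.2, I.3.23, I.5.7]{ill} and \cite[\textsection1.4]{ctss}.

(L1) The sequences $0\to d\Omega\to Z\xrightarrow{C}\Omega\to0$ and $0\to\nu_1\to Z\xrightarrow{C-1}\Omega\to0$ of \'etale sheaves are exact. The map $C$ is multiplicative, $C(c^p)=c$ and $C(\dlog a)=\dlog a$.

(L2) We have $\nu^0_r=\Z/p^r$ and $\nu^1_r=\mathcal O^\times/p^r$. The sequences $0\to\nu_s\xrightarrow{p^r}\nu_{r+s}\to\nu_r\to0$ are exact.

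(L3) The sequence of pro-sheaves $0\to\nu_\bullet\to W_\bullet\Omega\xrightarrow{1-F}W_\bullet\Omega\to0$ is exact.

For $R\in\mathcal C$, it follows that $\nu_r(R)=\bigoplus_j\nu^j_r(R)$ is a quotient of the exterior algebra $\Lambda U$, that it is free over $\Z/p^r$, and that $\nu_r(R)/p=\nu_1(R)$. In particular, $U$ is free.

\subsection{Koszul complexes}
Let $L$ be a free module over $\Z$ or $\Z/p^r$, with basis $(e_i)$. Let $\partial_i:L^{[m]}\to L^{[m-1]}$ be the operator which lowers the exponent of $e_i$ by one. The comultiplication
\[
\Delta:L^{[m]}\to L\otimes L^{[m-1]},\qquad \gamma\mapsto\sum_ie_i\otimes\partial_i\gamma,
\]
is injective for $m\ge1$ and sends $u^{[m]}$ to $u\otimes u^{[m-1]}$. For a graded right $\Lambda L$-module $M=\bigoplus_{j\ge0}M^j$, we have the complex
\[
\Kos_n(M;L):\quad M^0\otimes L^{[n]}\xrightarrow{\theta}M^1\otimes L^{[n-1]}\xrightarrow{\theta}\cdots\xrightarrow{\theta}M^n ,
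\]
in degrees $[0,n]$, where $\theta(y\otimes\gamma)=\sum_iye_i\otimes\partial_i\gamma$. It is functorial in $(M,L)$. We denote its cohomology by $H^j_n(M)$.

For $n>0$, the complex $\Kos_n(\Lambda L;L)$ is split exact. Indeed, this is clear in rank one, and $\bigoplus_n\Kos_n(\Lambda L;L)$ takes direct sums to tensor products.

\begin{lemma}\label{resol}
Suppose that $M^j=0$ for $j<c$, and that $H^j_m(M)=0$ for all $j>c$ and all $m$. Then for $n\geq c$ the sequence
\[
0\to H^c_n(M)\to H^c_{n-1}(M)\otimes L\to\cdots\to M^c\otimes\Lambda^{n-c}L\to M^n\to0
\]
is exact. Here the last map is multiplication, and the others are induced by $\Delta$.
\end{lemma}

\begin{proof}
Consider the double complex with terms $M^j\otimes L^{[n-j-b]}\otimes\Lambda^bL$. Its commuting differentials are $\theta$ and $\theta'(y\otimes\gamma\otimes\lambda)=\sum_iy\otimes\partial_i\gamma\otimes e_i\wedge\lambda$. By the hypothesis on $\theta$, the complex with terms $H^c_{n-b}(M)\otimes\Lambda^bL$ includes quasi-isomorphically into the total complex. The $\theta'$-complexes with $j<n$ are exact, so the inclusion of $M^n[-n]$ is a quasi-isomorphism as well. With suitable signs, the multiplications $M^j\otimes\Lambda^{n-j}L\to M^n$ define a retraction of the total complex onto $M^n[-n]$. This retraction is therefore a quasi-isomorphism, and the lemma follows.
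\end{proof}

\begin{lemma}\label{vanish}
Let $R$ be geometric, and let $L\subseteq U_1$ be a subspace such that $\dlog:R\otimes L\to\Omega^1$ is surjective, with kernel $\beta$. Let $\Lambda L$ act on forms by right multiplication, through $\dlog$. Then

(i) $H^0_n(\Omega)=\beta^{[n]}\subseteq R\otimes L^{[n]}$, and $H^j_n(\Omega)=0$ for $j\ge1$;

(ii) $H^j_n(\nu_1)=0$ for $j\ge2$.
\end{lemma}

\begin{proof}
Choose a splitting $R\otimes L\simeq\Omega^1\oplus\beta$. Then $\bigoplus_n\Kos_n(\Omega;L)$ is the tensor product over $R$ of $\bigoplus_m\beta^{[m]}$ with the Koszul complex of the exterior algebra of the free module $\Omega^1$. This gives (i).

Both $d$ and $C$ are $\Lambda L$-linear. Let $j\ge2$. By (i), the Cartier sequence gives a surjection $H^j_n(d\Omega)\to H^j_n(Z)$. Again by (i), the sequences $0\to Z^i\to\Omega^i\to(d\Omega)^{i+1}\to0$ give an injection $H^j_n(d\Omega)\to H^j_{n-1}(Z)$. Induction on $n$ shows that $H^j_n(Z)=0$. Now (ii) follows from the exact sequence $H^{j-1}_n(\Omega)\to H^j_n(\nu_1)\to H^j_n(Z)$ provided by (L1).
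\end{proof}

\subsection{The groups $P_n$}\label{pn}
Let $R\in\mathcal C$ and $J:=\ker(\Lambda U\to\nu_r(R))$. Then $J$ is free over $\Z/p^r$, and $J^0=J^1=0$.

\begin{definition}
For $n\ge2$, we put
\[
P_n:=H^2_n(J)=\ker\big(J^2\otimes U^{[n-2]}\xrightarrow{\theta}\Lambda^3U\otimes U^{[n-3]}\big).
\]
\end{definition}

\begin{proposition}\label{presol}
The module $P_n$ is free over $\Z/p^r$, and $P_n/p$ is the corresponding module for $r=1$. The sequence
\begin{equation}\label{pcomplex}
0\to P_n\to P_{n-1}\otimes U\to\cdots\to P_2\otimes\Lambda^{n-2}U\to\Lambda^nU\to\nu^n_r(R)\to0
\end{equation}
is exact. Moreover, $P_n$ is the image under $\theta:U\otimes U^{[n-1]}\to\Lambda^2U\otimes U^{[n-2]}$ of the group of $1$-cocycles of $\Kos_n(\nu_r(R);U)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{vanish} with $L=U_1$, pass to filtered colimits, and filter by powers of $p$. This gives $H^j_n(\nu_r(R))=0$ for $j\ge2$. Since $\Kos_n(\Lambda U;U)$ is exact, we have $H^j_n(J)\simeq H^{j-1}_n(\nu_r(R))$. This proves the last statement, and shows that $H^j_n(J)=0$ for $j\ge3$. Hence $\Kos_n(J;U)$ is a finite right resolution of $P_n$ by free modules. Such a resolution splits, which proves the first statement. Finally, Lemma \ref{resol} with $M=J$ and $c=2$ gives (\ref{pcomplex}).
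\end{proof}

The elements $((1-x)\wedge x)\otimes x^{[n-2]}$ lie in $P_n$, and the injection $P_n\to P_{n-1}\otimes U$ acts on them by the formula which defines $B_n$. By induction on $n$, we may therefore identify $B_n$ with a submodule of $P_n$, in such a way that
\begin{equation}\label{symbol}
\{x\}_n=((1-x)\wedge x)\otimes x^{[n-2]}=\theta\big((1-x)\otimes x^{[n-1]}\big).
\end{equation}
Thus $\Gamma(R,n)_r$ is a subcomplex of the resolution (\ref{pcomplex}) of $\nu^n_r(R)$, and the quotient has terms $(P_m/B_m)\otimes\Lambda^{n-m}U$. It remains to study $P_m/B_m$.

\subsection{The case of one variable}
Put $q=p^r$. For $a\in R^\times$, let $S_a:=R[T]/(T^q-a)$. This is a local ring, and the $q$-th power map is a ring homomorphism
\[
\sigma:S_a\to R,\qquad\sigma\Big(\sum_{i<q}y_iT^i\Big)=\sum_{i<q}y_i^qa^i .
\]
An element $y$ is a unit if and only if $\sigma(y)$ is.

\begin{lemma}\label{onevar}
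For $y\in S_a^\times$, the class of $\sigma(y)$ in $U$ is a linear combination of classes $1-x$, with $x\in R^\flat$ and $x=a$ in $U$. In particular, $\theta(\sigma(y)\otimes a^{[n-1]})\in B_n$.
\end{lemma}

\begin{proof}
Call $z=\sum_{i<q}z_iT^i$ good if $z_0$, $z_{q-1}$, $\sigma(z)$ and the discriminant of the polynomial $z$ are units. This is a non-empty Zariski open condition on the reduction of $(z_i)$ modulo the maximal ideal of $R$. The residue field is infinite and multiplication by $y$ is a linear automorphism. So there is a good $z$ such that $yz$ is good, and we may assume that $y$ itself is good. Since $R$ is strictly henselian, we then have $y=y_0\prod_j(1-c_jT)$ with $c_j\in R^\times$. Hence $\sigma(y)=y_0^q\prod_j(1-c_j^qa)$, and we take $x=c_j^qa$.
\end{proof}

\section{The theorem in arbitrary weight}

Fix $n\ge2$. In this section a family of groups is called \emph{bounded} if it is killed by a power of $p$ which depends only on $n$ and $p$.

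\subsection{Toric charts}
A \emph{chart} $(A,L)$ consists of a smooth $\Fp$-algebra $A$, a free abelian group $L$ of finite rank, and a homomorphism $L\to A^\times$ such that the group ring $\Fp[L]$ surjects onto $A$. Morphisms are compatible pairs of homomorphisms. Every $\lambda\in L$ defines a morphism to $(A,L)$ from the chart
\[
(A_1,L_1):=(\Fp[t,t^{-1}],\,t^{\Z}).
\]
The algebra $\Lambda L$ acts on $\nu_r$ and on $W\Omega_A$ through $\dlog$ of Teichm\"uller representatives. This action commutes with $F$ and $d$. We put
\[
\mathcal H_r(A,L):=\mathbb H^1\big((\operatorname{Spec}A)_{\et},\Kos_n(\nu_r;L)\big).
\]
Let $\mathcal S(A,L)$ be the mapping fibre of $1-F$ on $\Kos_n(W\Omega_A;L)$. The sheaves $W_s\Omega^j$ have no higher cohomology on affine schemes, and their transition maps are surjective. So (L3) gives $\mathcal S(A,L)\simeq R\varprojlim_sR\Gamma((\operatorname{Spec}A)_{\et},\Kos_n(\nu_s;L))$. By (L2), we obtain a natural isomorphism
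\begin{equation}\label{hs}
\mathcal H_r(A,L)\simeq H^1\big(\mathcal S(A,L)\otimes^{\mathbf L}\Z/p^r\big).
\end{equation}

\subsection{The divided power envelope}\label{crys}
Let $D$ be the $p$-adic completion of the divided power envelope of $\Z_p[L]\to A$, compatible with the divided powers of $p$. The $p$-th power map of $L$ induces an endomorphism $\varphi$ of $D$. The de Rham complex of $D$ is $\Omega_D=D\otimes\Lambda L$, where $\lambda\in L$ stands for $\dlog\lambda$. We write $F$ for its endomorphism $\varphi\otimes1$, so that $dF=pFd$.

Teichm\"uller representatives give a map of differential graded algebras
\begin{equation}\label{comp}
\Omega_D\to W\Omega_A .
\end{equation}
It is natural in the chart, and commutes with $F$ and with the action of $\Lambda L$. By Illusie's comparison of crystalline and de Rham--Witt cohomology \cite[II.1.4]{ill}, it is a quasi-isomorphism.

\begin{proposition}\label{isog}
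The groups $\mathcal H_r(A,L)$ and $D/(p^rD+(p^n-\varphi)D)$ are connected by a chain of maps which are natural in $(A,L)$ and have bounded kernels and cokernels.
\end{proposition}

\begin{proof}
Consider the complexes
\[
X:=\bigoplus_{a\le n}\Omega_D\otimes L^{[a]},\qquad Y:=\bigoplus_{a\le n}W\Omega_A\otimes L^{[a]} ,
\]
graded by the degree $i$ of forms, with differential $d+(-1)^i\theta$. Filtering by $a$, we see that (\ref{comp}) induces a quasi-isomorphism $X\to Y$.

Put $s=i+a$. The map $\theta$ preserves $s$ and $d$ raises it by one. So we have subcomplexes $X_{\ge s}$ and $Y_{\ge s}$, and $\Phi:=p^sF$ is a chain endomorphism of $X$ and of $Y$. For a subquotient $M$, let $M^\Phi$ denote the mapping fibre of $p^n-\Phi$. We make three observations.

(a) If $s>n$, then $p^n-\Phi=p^n(1-p^{s-n}F)$. The second factor is bijective on the terms of both $X$ and $Y$, since these are $p$-adically complete. Hence $(X_{>n})^\Phi$ and $(Y_{>n})^\Phi$ have bounded cohomology.

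(b) If $s<n$, then on $Y$ we have $p^n-\Phi=p^sF(p^{n-s-1}V-1)$. The last factor is bijective since $V$ is topologically nilpotent, and $FV=VF=p$. Hence $(Y/Y_{\ge n})^\Phi$ has bounded cohomology.

(c) For $0<s\le n$, the complex $X_{\ge s}/X_{>s}$ is, up to signs, $D\otimes\Kos_s(\Lambda L;L)$, which is exact. Hence $X/X_{>n}\to X/X_{>0}=D$ is a quasi-isomorphism.

It follows that the cones of all the maps in
\[
D^\Phi\leftarrow X^\Phi\to Y^\Phi\leftarrow(Y_{\ge n})^\Phi\to(Y_{\ge n}/Y_{>n})^\Phi
\]
have bounded cohomology. The last complex is the fibre of $p^n(1-F)$ on $\Kos_n(W\Omega_A;L)$. It receives the map $(1,p^n)$ from $\mathcal S(A,L)$, whose cone also has bounded cohomology. The same is then true of all these cones after applying $\otimes^{\mathbf L}\Z/p^r$, uniformly in $r$. The complex $D^\Phi$ is $D\xrightarrow{p^n-\varphi}D$, in degrees $0$ and $1$. Taking $H^1$ and using (\ref{hs}) gives the result.
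\end{proof}

\begin{lemma}\label{monomials}
The group $Q:=D/(\Z_p[L]+p^rD+(p^n-\varphi)D)$ is killed by $n!\,p^n$.
\end{lemma}

\begin{proof}
Write $\gamma_i$ for the divided powers in $D$. As a $\Z_p[L]$-module, $D/p^r$ is generated by products $\prod_j\gamma_{m_j}(f_j)$, with $f_j$ in the kernel of $\Z_p[L]\to A$. For $f$ in this kernel, write $\varphi(f)=f^p+ph$ with $h\in\Z_p[L]$. Then
\[
\varphi(\gamma_m(f))=\sum_{i\le m}\gamma_i(f^p)\,\frac{p^{m-i}}{(m-i)!}\,h^{m-i},\qquad\gamma_i(f^p)=\frac{(pi)!}{i!}\,\gamma_{pi}(f)\in p^iD .
\]
So modulo $p^r$, every element of $\varphi(D)$ is a $\Z_p[L]$-combination of products $\prod_j\gamma_{i_j}(f_j^p)$. If $\sum_ji_j\le n$, then $n!$ times such a product comes from $\Z_p[L]$. Otherwise the product lies in $p^{n+1}D$. For $y\in D$, the elements $p^ny$ and $\varphi(y)$ have the same image in $Q$. Therefore $n!\,p^nQ\subseteq n!\,p^{n+1}Q$. Since $p^rQ=0$, the lemma follows.
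\end{proof}

\begin{corollary}\label{rankone}
The cokernel of $\bigoplus_{\lambda\in L}\mathcal H_r(A_1,L_1)\to\mathcal H_r(A,L)$ is bounded.
\end{corollary}

\begin{proof}
By Proposition \ref{isog}, we may replace the functor $\mathcal H_r$ with the functor $D/(p^rD+(p^n-\varphi)D)$. The image of the summand indexed by $\lambda$ then contains the monomial $\lambda\in\Z_p[L]$. So the cokernel is a quotient of $Q$.
\end{proof}

\subsection{Generation by polylogarithms}

\begin{theorem}\label{allweights}
There is an integer $N=N(n,p)$ such that $p^NP_n\subseteq B_n$, for all $R\in\mathcal C$ and all $r$.
\end{theorem}

\begin{proof}
Let $p^N$ kill the cokernels in Corollary \ref{rankone}. We may assume that $R$ is geometric. By Proposition \ref{presol}, an element of $P_n$ has the form $\theta w$, where $w\in U\otimes U^{[n-1]}$ is a cocycle of $\Kos_n(\nu_r(R);U)$.

Only finitely many elements of a basis of $U$ occur in $w$. Lifting them to units gives a homomorphism $L_0\to R^\times$ from a lattice, such that $w$ is a cocycle of $\Kos_n(\nu_r(R);L_0)$. This homomorphism and this cocycle are defined over some smooth $\Fp$-algebra $A$ mapping to $R$. For each $g\in R$, one of $g$ and $g-1$ is a unit. So after localizing $A$, we may assume that it is generated by units. Adding these units to $L_0$ gives a chart $(A,L)$, and $w$ defines a class in $\mathcal H_r(A,L)$.

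By the choice of $N$, the class of $p^Nw$ is a finite sum of classes which come from $(A_1,L_1)$ along elements $\lambda\in L$. Pull this identity back to $R$. The homomorphism $A_1\to R$ defined by $\lambda$ factors through a strict henselization $R_\lambda$ of $A_1$ at a prime ideal. Over $R_\lambda$ and over $R$, hypercohomology is the cohomology of global sections. Let $a_\lambda\in R^\times$ be the image of $\lambda$. We obtain an identity in $U\otimes U^{[n-1]}$,
\[
p^Nw=\sum_\lambda v_\lambda\otimes a_\lambda^{[n-1]}+\theta\gamma ,
\]
where $\gamma\in U^{[n]}$ and $v_\lambda$ is the image of a unit of $R_\lambda$.

The coordinate $t$ is a $p$-basis of $R_\lambda$, so each element of $R_\lambda$ has the form $\sum_{i<q}y_i^qt^i$. Hence $v_\lambda\in\sigma(S_{a_\lambda}^\times)$. Applying $\theta$ and Lemma \ref{onevar}, we find that $p^N\theta w\in B_n$.
\end{proof}

\section{The integral theorem in weights at most $p$}

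We now remove the denominators when $n\le p$, by carrying out the reduction to monomials directly modulo $p$. In \textsection\ref{closed} and \textsection\ref{as}, we take $r=1$ and $R$ geometric, except in the statement of Theorem \ref{integral}.

Fix a finite-dimensional subspace $L\subseteq U$ which contains the classes of a $p$-basis of $R$ consisting of units. Such subspaces exhaust $U$, and Lemma \ref{vanish} applies to them. For a graded $\Lambda L$-module $M$, we put
\[
M\langle m\rangle:=\ker\big(M^1\otimes L^{[m]}\xrightarrow{\theta}M^2\otimes L^{[m-1]}\big).
\]

\subsection{Closed forms}\label{closed}
Let $\tilde L\subseteq R^\times$ be the inverse image of $L$. Define
\[
E_m:\Z[\tilde L]\to R\otimes L^{[m]},\qquad E_m[b]:=b\otimes b^{[m]} .
\]
Then $\theta E_m=dE_{m-1}$. The sum $\sum_mE_m$ is a ring homomorphism to $\prod_mR\otimes L^{[m]}$. The map $E_0$ is surjective, since $\tilde L$ contains a $p$-basis and the $p$-th powers of all units.

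\begin{lemma}\label{jets}
For $1\le m<p$, the image of $E_m$ contains $\beta^{[m]}$.
\end{lemma}

\begin{proof}
Let $I=\ker E_0$. The conormal sequence $I/I^2\to R\otimes_\Z\tilde L\to\Omega^1\to0$ shows that $E_1(I)=\beta$. For $\xi_1,\dots,\xi_m\in I$, we have $E_m(\xi_1\cdots\xi_m)=E_1(\xi_1)\cdots E_1(\xi_m)$. Since $m!$ is invertible, these products generate $\beta^{[m]}$ as a group.
\end{proof}

\begin{lemma}\label{forms}
Let $0\le m<p$. Then

(i) $\Omega\langle m\rangle$ is generated over $R$ by the elements $\dlog b\otimes b^{[m]}$, with $b\in\tilde L$;

(ii) $(d\Omega)\langle m\rangle$ is the image of $dE_m$;

(iii) $Z\langle m\rangle$ is generated, as a group, by the image of $dE_m$ and the elements $c^p\dlog b\otimes b^{[m]}$, with $c\in R$ and $b\in\tilde L$.
\end{lemma}

\begin{proof}
A non-zero homogeneous polynomial of degree at most $p$ over $\Fp$ does not vanish at all $\Fp$-points. By duality, the elements $u^{[m+1]}$ with $u\in L$ span $L^{[m+1]}$. Since $\Omega\langle m\rangle=\theta(R\otimes L^{[m+1]})$ by Lemma \ref{vanish}, we get (i). Applying $C$, we see that (i) and (ii) imply (iii) for the same $m$.

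Statement (ii) holds for $m=0$. Let $m>0$, assume (iii) for $m-1$, and let $df\in(d\Omega)\langle m\rangle$ with $f\in R\otimes L^{[m]}$. Then $d\theta f=\theta df=0$, so $\theta f\in Z\langle m-1\rangle$. By (iii), there are $\xi\in\Z[\tilde L]$, $c_j\in R$ and $b_j\in\tilde L$ such that $\theta$ kills
\[
f-E_m(\xi)-\sum_jc_j^p\otimes b_j^{[m]} .
\]
This element lies in $\beta^{[m]}$ by Lemma \ref{vanish}, and hence in the image of $E_m$ by Lemma \ref{jets}. Applying $d$ gives (ii).
\end{proof}

\subsection{Passage to logarithmic forms}\label{as}
For each $u\in L\setminus\{0\}$, choose a lifting $a_u\in\tilde L$. Put $Z':=\bigoplus_uR^{\oplus p}$ and $\Omega':=\bigoplus_uR$. Define two maps $Z'\to\Omega'$, on the summand indexed by $u$, by
\[
C(c_0,\dots,c_{p-1}):=c_0,\qquad\iota(c_0,\dots,c_{p-1}):=\sum_ic_i^pa_u^i .
\]
The first is linear and surjective, and the second is $p$-linear.

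Fix $m<p$. Let $\pi:\Omega'\to\Omega\langle m\rangle$ send $(f_u)$ to $\sum_uf_u\dlog a_u\otimes u^{[m]}$. Then $\pi\iota$ takes values in $Z\langle m\rangle$. Since $a^i\dlog a$ is exact for $0<i<p$, we have $C\pi\iota=\pi C$. Every $b\in\tilde L$ is either a $p$-th power or of the form $c^pa_u$. Hence Lemma \ref{forms} says that the three maps
\begin{equation}\label{three}
\pi:\Omega'\to\Omega\langle m\rangle,\qquad\pi\iota:\ker C\to(d\Omega)\langle m\rangle,\qquad\pi\iota:Z'\to Z\langle m\rangle
\end{equation}
are surjective. Put $\Omega'':=\ker\pi$ and $Z'':=\ker\pi\iota$. These are finitely generated $R$-modules, and both $C$ and $\iota$ map $Z''$ to $\Omega''$.

\begin{lemma}\label{artin}
The maps $C$ and $C-\iota$ from $Z''$ to $\Omega''$ are surjective.
\end{lemma}

\begin{proof}
Given $g\in\Omega''$, choose $z\in Z'$ with $Cz=g$. Then $\pi\iota z\in(d\Omega)\langle m\rangle$. By (\ref{three}), we can modify $z$ by an element of $\ker C$ so that $z\in Z''$. This proves the statement for $C$.

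Choose generators $g_1,\dots,g_s$ of $\Omega''$ and elements $z_i\in Z''$ with $Cz_i=g_i$. Write $\iota z_i=\sum_j\alpha_{ij}g_j$. Then
\[
(C-\iota)\Big(\sum_it_iz_i\Big)=\sum_j\Big(t_j-\sum_i\alpha_{ij}t_i^p\Big)g_j .
\]
The map $(t_j)\mapsto(t_j-\sum_i\alpha_{ij}t_i^p)$ is an \'etale endomorphism of the group scheme $\mathbb G_a^s$ over $R$. It is surjective, because the fibres of $\mathbb G_a^s$ are connected. Since $R$ is strictly henselian, it is surjective on $R$-points.
\end{proof}

The next lemma is a form of Cartier's criterion for a form to be logarithmic.

\begin{lemma}\label{cartier}
Let $a\in R^\times$ and $c_0,\dots,c_{p-1}\in R$, and suppose that $\sum_ic_i^pa^i=c_0$. Then $c_0\dlog a=\dlog\sigma(y)$ for some $y\in S_a^\times$.
\end{lemma}

\begin{proof}
Put $g=\sum_ic_iT^i\in S_a$, so that $g^p=c_0$. Let $\vartheta=T\,d/dT$, an $R$-derivation of $S_a$. We have $\vartheta^p=\vartheta$ and $\vartheta^{p-1}(g)=g-c_0$. Jacobson's formula gives
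\[
(\vartheta-g)^p=\vartheta^p-g^p-\vartheta^{p-1}(g)=\vartheta-g .
\]
So $S_a$ is the direct sum of the eigenspaces of $\vartheta-g$, with eigenvalues in $\Fp$. As $S_a$ is local, one of the components of $1$ is a unit. Multiplying it by a power of $T$, we get a unit $y$ with $\vartheta y=gy$. Since $d\sigma(y)=\sigma(\vartheta y)\dlog a$, it follows that $\dlog\sigma(y)=\sigma(g)\dlog a=c_0\dlog a$.
\end{proof}

\begin{theorem}\label{integral}
Let $R\in\mathcal C$ and $n\le p$. The group of $1$-cocycles of $\Kos_n(\nu_1(R);U_1)$ is spanned by the elements $(1-x)\otimes x^{[n-1]}$, with $x\in R^\flat$. If $n\geq 2$, then $B_n=P_n$ for every $r$.
\end{theorem}

\begin{proof}
We may assume that $R$ is geometric, and that the given cocycle $w$ lies in $\nu_1\langle m\rangle$ for $m=n-1$ and some $L$ as above. Thus $w\in Z\langle m\rangle$ and $Cw=w$. By (\ref{three}), $w=\pi\iota z$ for some $z\in Z'$. Then $(C-\iota)z\in\Omega''$. By Lemma \ref{artin}, we can modify $z$ by an element of $Z''$ so that $Cz=\iota z$. Lemma \ref{cartier}, applied to each component of $z$, gives
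\[
w=\sum_u\sigma(y_u)\otimes a_u^{[n-1]},\qquad y_u\in S_{a_u}^\times .
\]
The first statement now follows from Lemma \ref{onevar}. By Proposition \ref{presol} and (\ref{symbol}), it implies that $B_n\to P_n/p$ is surjective for every $r$. Since $p$ is nilpotent on $P_n$, we conclude that $B_n=P_n$.
\end{proof}

\subsection{Denominators are necessary}

\begin{proposition}\label{sharp}
If $k$ is an imperfect separably closed field and $r=1$, then $B_{p+2}\ne P_{p+2}$.
\end{proposition}

\begin{proof}
Choose $a\notin k^p$. The group $k^p(a)^\times/(k^\times)^p$ is infinite, so it contains linearly independent elements $v,x,y$. Their logarithmic differentials are proportional to $da$, so $v\wedge x$ and $v\wedge y$ lie in $J^2$. Hence
\[
\xi:=\theta(v\otimes x^{[p]}y)=(v\wedge x)\otimes x^{[p-1]}y+(v\wedge y)\otimes x^{[p]}\in P_{p+2}.
\]
Extend $v,x,y$ to a basis $(e_i)$ of $U$. Define $\Psi:\Lambda^2U\otimes U^{[p]}\to\Lambda^3U$ by $\Psi(\omega\otimes\gamma)=\sum_i(\partial_i^p\gamma)\,\omega\wedge e_i$. Since the coefficients are in $\Fp$, we have $\Psi(\omega\otimes u^{[p]})=\omega\wedge u$ for all $u\in U$. By (\ref{symbol}), $\Psi$ vanishes on $B_{p+2}$. But $\Psi(\xi)=v\wedge y\wedge x\ne0$.
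\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{integral}, we have $B_2=P_2$ for every $p$. So $H^n(\Gamma(R,n)_r)=\nu_r^n(R)$. By \cite{gl}, the motivic complex $\Z/p^r(n)$ of $R$ is quasi-isomorphic to $\nu^n_r(R)[-n]$.

For $i<n$, the group $H^i(\Gamma(R,n)_r)$ is the cohomology in degree $i-1$ of the quotient complex at the end of \textsection\ref{pn}. Thus Theorem \ref{allweights}, in the weights $2,\dots,n$, gives the first statement of (i). The transition maps of $\Gamma(R,n)_r$ are surjective, and $\varprojlim$ and $\varprojlim^1$ of groups killed by $p^N$ are killed by $p^N$. This gives the second statement. Part (ii) follows from Theorem \ref{integral}.

For (iii), take $r=1$ and the least $n$ with $B_n\ne P_n$. It is $p+1$ or $p+2$ by Theorem \ref{integral} and Proposition \ref{sharp}. Then $n>2$, and $H^2(\Gamma(R,n)_1)=P_n/B_n\ne0$.
\end{proof}

\section{Infinitesimal polylogarithms and strong reciprocity}

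In this section $k$ is a separably closed field of characteristic $p$.

\subsection{Cathelineau's complex}
Take $r=1$. Following \cite{cat} (see also \cite[\textsection2.3]{evg}), define $\beta_n$ inductively as the quotient of the vector space $k[k^\flat]$ by the kernel of the map
\begin{align*}
[x]&\mapsto h(x):=x\otimes x+(1-x)\otimes(1-x)\in k\otimes U&&(n=2),\\
[x]&\mapsto\langle x\rangle_{n-1}\otimes x+(1-x)\otimes\{x\}_{n-1}\in(\beta_{n-1}\otimes U)\oplus(k\otimes B_{n-1})&&(n>2).
\end{align*}
Here $\langle x\rangle_n$ denotes the class of $[x]$. With the signs of a mapping cone, these maps give the infinitesimal polylogarithmic complex
\begin{equation}\label{cath}
\beta_n\to(\beta_{n-1}\otimes U)\oplus(k\otimes B_{n-1})\to\cdots\to k\otimes\Lambda^{n-1}U .
\end{equation}
In characteristic $0$, the corresponding complex is conjectured to be a resolution of $\Omega^{n-1}$.

\begin{theorem}
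For $2\le n\le p$, the complex (\ref{cath}) is a resolution of $\Omega^{n-1}_k$.
\end{theorem}

\begin{proof}
We may assume that $k$ is geometric. We first use the notation $M\langle\cdot\rangle$ with $L=U$. By Lemma \ref{vanish}, $\Omega\langle j-1\rangle=\theta(k\otimes U^{[j]})$ for $j\geq 1$. So the map
\[
k\otimes\nu_1\langle j-1\rangle\to\Omega\langle j-1\rangle
\]
is surjective. Let $T_j$ be its kernel. Apply Lemma \ref{resol}, with $c=1$, to the parts of positive degree of $\nu_1$ and of $\Omega$. We find that
\[
T_{n-1}\to T_{n-2}\otimes U\to\cdots\to T_1\otimes\Lambda^{n-2}U
\]
is a resolution of the kernel of the surjection $k\otimes\nu_1^{n-1}\to\Omega^{n-1}$.

By Theorem \ref{integral}, $k\otimes\Gamma(k,n-1)_1$ is a resolution of $k\otimes\nu_1^{n-1}$, where $\Gamma(k,1)_1:=U$. The first resolution maps to the second, by $1\otimes\theta:T_j\to k\otimes P_j$ for $j\ge2$ and by the exterior product on the last term. The cone of this map is therefore a resolution of $\Omega^{n-1}$.

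The maps in this cone act on the elements $h(x)\otimes x^{[j-1]}\in T_j$ by the formulas which define $\beta_{j+1}$, and $T_j\to T_{j-1}\otimes U$ is injective for $j\geq2$. So we can identify $\beta_{j+1}$ with a subspace of $T_j$, with $\langle x\rangle_{j+1}=h(x)\otimes x^{[j-1]}$. It remains to prove that $\beta_{j+1}=T_j$ for $1\le j<p$.

By Theorem \ref{integral}, $\nu_1\langle j-1\rangle$ is spanned by the elements $(1-x)\otimes x^{[j-1]}$. Moreover,
\begin{equation}\label{entropy}
(1-x)^{-1}\langle x\rangle_{j+1}=1\otimes(1-x)\otimes x^{[j-1]}+\frac{x}{1-x}\otimes\Delta(x^{[j]}).
\end{equation}
Hence modulo $\beta_{j+1}$, each element of $T_j$ has the form $\Delta f$ with $f\in k\otimes L^{[j]}$, for a finite-dimensional $L$ as in \textsection4. The condition $\Delta f\in T_j$ means that $\theta f=0$, that is, $f\in\beta^{[j]}$.

We now use \textsection\ref{as} with $m=j-1$. For $z\in Z'$, put $e(z):=\sum_u(\iota z)_u\otimes u^{[j]}$. Since $\theta e=\pi\iota$, we have $e^{-1}(\beta^{[j]})=Z''$. Let $G\subseteq Z''$ be the kernel of $C-\iota$.

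We claim that $\Delta e(G)\subseteq\beta_{j+1}$. Let $z\in G$. By Lemmas \ref{cartier} and \ref{onevar}, we can write
\[
(\iota z)_u\dlog a_u=\sum_in_{ui}\dlog(1-x_{ui}),
\]
with $n_{ui}\in\Z$ and $x_{ui}$ of class $u$. It follows that $(\iota z)_u=-\sum_in_{ui}x_{ui}/(1-x_{ui})$. Sum the identities (\ref{entropy}) for the $x_{ui}$, with coefficients $n_{ui}$. The first terms on the right add up to $1\otimes\pi\iota z=0$, and the second terms add up to $-\Delta e(z)$. This proves the claim.

It now suffices to show that $e(G)$ spans $\beta^{[j]}$ over $k$. Let $\mu$ be a linear form on $\beta^{[j]}$ which vanishes on $e(G)$. As $e$ is $p$-linear, $\mu\circ e$ is the $p$-th power of a linear form $\mu'$ on $Z''\otimes\bar k$. The homomorphism of vector groups $C-\iota:Z''\to\Omega''$ has differential $C$, which is surjective by Lemma \ref{artin}. Its kernel is therefore a smooth group scheme, with tangent space $Z''\cap\ker C$. Since $k$ is separably closed, $G$ is Zariski dense in this group scheme. Hence $\mu'$ vanishes on its tangent space. Finally, $e(\ker C)$ contains the image of $E_j$, so $e(Z''\cap\ker C)=\beta^{[j]}$ by Lemma \ref{jets}. Thus $\mu=0$.
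\end{proof}

\subsection{Truncated polynomial rings}
As in \cite{unv}, we treat non-reduced rings through their smooth liftings. Let $A$ be any strictly henselian local $\Fp$-algebra, for instance $k[t]/(t^m)$ with $m$ arbitrary. Let $\mathcal G(A)\in\mathcal C$ be the henselization of the polynomial ring over $\Fp$ on the set $A$, at the inverse image of the maximal ideal of $A$. Then $\mathcal G$ is a comonad. Its bar construction $R_\bullet\to A$ is a simplicial resolution, since the tautological section $A\to\mathcal G(A)$ contracts the underlying augmented simplicial set. We define $\mathbf L\Gamma(A,n)_r$ to be the total complex of $\Gamma(R_\bullet,n)_r$.

\begin{corollary}
For $n\geq2$, there is a natural map in the derived category from $\mathbf L\Gamma(A,n)_r$ to the syntomic complex $\Z/p^r(n)(A)$. It is an isomorphism if $n\le p$. In general, the cohomology of its cone is killed by a power of $p$ which depends only on $n$ and $p$.
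\end{corollary}

\begin{proof}
For $R\in\mathcal C$, the syntomic complex is $\nu^n_r(R)[-n]$ \cite[Corollary 8.21]{bms}. The functor $\Z/p^r(n)$ is left Kan extended from polynomial algebras \cite[\textsection5]{ammn}, so it commutes with geometric realizations. Hence $\Z/p^r(n)(A)$ is the total complex of $\nu^n_r(R_\bullet)[-n]$. Now apply (\ref{pcomplex}) and Theorems \ref{allweights} and \ref{integral} in each simplicial degree.
\end{proof}

\subsection{Strong reciprocity}
Let $X/k$ be a smooth projective connected curve, and let $2\le n\le p$. The definition of $\Gamma(K,n+1)_r$ and the description (\ref{symbol}) of $B_m$ make sense for $K=k(X)$, since $K^\times/p^r$ is free over $\Z/p^r$.

Let $c$ be a closed point of $X$. A uniformizer at $c$ defines a specialization map $K^\times\to k(c)^\times$. This map sends the symbol (\ref{symbol}) of $\{x\}_m$ to that of $\{x(c)\}_m$ if $x(c)\ne0,1,\infty$, and to zero otherwise. So the formulas of \cite[\textsection1.14]{gon} define a residue map of complexes
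\[
\mathrm{res}_c:\Gamma(K,n+1)_r[1]\to\Gamma(k(c),n)_r .
\]
The field $k(c)$ is again separably closed. By Proposition \ref{presol} and Theorem \ref{integral}, the complexes $\Gamma(k(c),n)_r$ and $\Gamma(k,n)_r$ are free resolutions of $K^M_n(k(c))/p^r$ and $K_n^M(k)/p^r$. The norm on Milnor $K$-theory therefore lifts to a map of complexes $N_c:\Gamma(k(c),n)_r\to\Gamma(k,n)_r$, which is unique up to homotopy.

The following is the analog, in all degrees, of the strong reciprocity laws of \cite{rud} and \cite[Theorem 3.4.4]{unv}.

\begin{corollary}
The map $\sum_cN_c\circ\mathrm{res}_c:\Gamma(k(X),n+1)_r[1]\to\Gamma(k,n)_r$ is homotopic to zero.
\end{corollary}

\begin{proof}
The module $K^M_n(k)/p^r$ is free over $\Z/p^r$, so the augmentation of $\Gamma(k,n)_r$ is a homotopy equivalence. Its composition with the given map is zero, by Suslin's reciprocity law for Milnor $K$-theory \cite{sus1}.
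\end{proof}

\end{document}
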